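\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\UG}[1]{\mathsf{U}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\OG}[1]{\mathsf{O}(#1)}
\newcommand{\Spin}[1]{\mathsf{Spin}(#1)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}

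\title[Foliations that reduce to representations]{Singular Riemannian
foliations of spheres\\ that reduce to representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53C12, 57S15, 22E46}

\begin{document}

\begin{abstract}
We prove a local-to-global principle for the reduction of a singular
Riemannian foliation of a round sphere with closed leaves to a
representation of a compact Lie group. The only obstructions lie in the
fat slices, those whose quotient has curvature greater than one on every
plane. It follows that the leaf space of a foliation without fat slices is
isometric to an orbit space, even if it has boundary and the foliation is
inhomogeneous.
\end{abstract}

\maketitle

\section{Introduction}

The program of Gorodski and Lytchak~\cite{GL} studies a representation of a
compact Lie group through the smallest representation with the same orbit
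space. Its model is the passage from a polar representation to its Weyl
group~\cite{D}. The next cases, in which the identity component of the
smaller group is a torus or $\SP1^k$, were treated in~\cite{GL2}
and~\cite{GG}. In this paper we show that no group is needed at the start:
the smaller representation can be constructed from a singular Riemannian
foliation, unless the foliation has slices of a very special kind.

For polar foliations of spheres this is classical. Their leaf spaces are
quotients by finite groups~\cite{Mu,Te}, although the foliations need not be
homogeneous~\cite{FKM}. Beyond that case, the general results known to us
prove homogeneity, and they concern regular foliations~\cite{GrGr,LW} and
leaves of dimension at most three~\cite{R1}. On the other hand, the Clifford
foliations of Radeschi~\cite{R2} show that not every leaf space is an orbit
space. Two basic properties of spherical orbit spaces, the diameter
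gap~\cite{GLLM} and the bound on the infimum of the curvature~\cite{GL4},
are proved by representation theory, and both papers ask whether they hold
for leaf spaces.

Let $\F$ be a singular Riemannian foliation, with closed connected leaves,
of the unit sphere of a Euclidean space $V$. We extend it to $V$ by
homotheties. A \emph{linear reduction} of $\F$ consists of a Euclidean space
$W$, a closed subgroup $K\subset\OG W$ and an isometry $\iota:W/K\to V/\F$
such that $V$ is covered by the images of linear isometric maps $W\to V$
that induce~$\iota$. We call it \emph{exact} if $W/K^0$ has empty boundary.
In that case the whole boundary of $V/\F$ is created by the finite group
$K/K^0$, as it is for a Weyl chamber.

At a point $a\in V$, the normal space of the leaf carries an infinitesimal
foliation. Discarding its trivial factor we obtain the \emph{slice} at~$a$.
We allow $a=0$, so $\F$ is one of its own slices up to a trivial factor. A
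point is \emph{regular} if its leaf is principal, and a great sphere is
\emph{horizontal} if it is perpendicular to all leaves it meets. We say that
a foliation is \emph{fat} if it has codimension at least two in the sphere
and no horizontal great $2$-sphere contains a regular point. By O'Neill's
formula, this means that all sectional curvatures of the regular part of
the spherical quotient are greater than~$1$.

\begin{thm}
Let $\F$ be a singular Riemannian foliation of a round sphere with closed
leaves.
\begin{enumerate}
\item[(a)] $\F$ has an exact reduction if and only if all its slices have
one, and this holds if and only if all its fat slices have one.
\item[(b)] Let $\Sigma$ be one horizontal great $2$-sphere through a regular
point. If the slices at the points of $\Sigma$ have exact reductions, then
so does~$\F$.
\end{enumerate}
In particular, if $\F$ has no fat slices, then its leaf space is isometric
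to the orbit space of a representation of a compact Lie group. The same
holds if the regular part of the leaf space of each fat slice is locally
isometric to the orbit space of a representation of the circle.
\end{thm}

\begin{cor}
Assume that $\dim V\geq2$ and that the fat slices of $\F$, if there are any,
have exact reductions. Let $X$ be the quotient of the unit sphere by~$\F$.
\begin{enumerate}
\item[(a)] $X$ is a point or its diameter is at least a universal constant
$\epsilon>0$.
\item[(b)] If $\dim X\geq2$, the infimum of its sectional curvatures is at
most~$4$.
\item[(c)] An exact reduction $(K,W)$ of $\F$ has the least $\dim W$ among
all representations with orbit space $V/\F$. If $V/\F$ has boundary, then
$\dim W<\dim V$. Otherwise $\F$ is homogeneous.
\end{enumerate}
\end{cor}

For representations of connected groups that satisfy the hypothesis,
part~(c) is a converse to the fact that a non-trivial reduction forces
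boundary~\cite{GL}, which is the starting point of~\cite{GG}. The examples
in Section~\ref{examples} show that the hypothesis on fat slices cannot be
dropped from the Theorem, and that a foliation with an exact reduction need
not be homogeneous. We do not classify fat foliations. The questions
of~\cite{GLLM,GL4} therefore remain open when some fat slice has no exact
reduction.

The proof uses no classification. The normal spaces of the leaves along a
horizontal line span a subspace of $V$, and two lines over the same geodesic
of $V/\F$ determine an isometry between their subspaces. An exact reduction
exists if these subspaces and isometries do not depend on the direction of
the line. They are rational functions of that direction, so it suffices to
show that they have no poles along one complex projective line. We express
the absence of poles by a local condition on the complexified foliation
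which does not involve the metric. Finally, near each non-zero point of the
complex span of $\Sigma$, the complexified foliation is biholomorphic to its
germ at a real point of~$\Sigma$. There the condition is decided by the
slice.

Several ingredients are borrowed. Gromoll and Grove~\cite{GrGr} produced
isometries from the constancy of the shape and O'Neill tensors along a leaf.
The splitting of the tangent space along a horizontal line is a linear form
of Wilking's decomposition of Jacobi fields~\cite{W}. Horizontal conjugate
points were related to generalized sections in~\cite{GOT} and to polar
foliations in~\cite{LT}, and generalized sections of foliations were defined
in~\cite{Ma}. The linear algebra of the matrices $CS^k$ below comes from
Kalman's theory of minimal realizations~\cite{K}.

\section{Structure of the examples}\label{examples}

\subsection{Sections}
The sections of a polar foliation, with the Weyl group, form an exact
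reduction. The translates of a minimal generalized section of a
representation form a linear reduction~\cite{GOT,GL}. The reductions found
in~\cite{GG} are exact, because it is shown there that the orbit space of
$\SP1^3$ on $\otimes^3\C^2$ has empty boundary.

\subsection{An inhomogeneous example}
The following is a composition in the manner of~\cite{R2}. Let $P_v$,
$v\in\R^9$, be the Clifford system on $\R^{16}$, and define the Hopf map
$h:\R^{16}\to\R^9$ by $\ip{h(x)}v=\ip{P_vx}x$. On $V=(\R^{16})^3$, saturate
the products of Hopf fibers by the diagonal action of $\Spin9$. The leaves
are the level sets of the six functions $\ip{h(x_i)}{h(x_j)}$, and the
principal ones have dimension~$42$. A connected group that preserves the
leaves normalizes the Clifford system on each summand, and induces the same
rotation of $\R^9$ in all three. Its dimension is thus at most~$36$, and the
foliation is inhomogeneous.

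Given a point of $V$, choose a $3$-plane $\Lambda\subset\R^9$ containing the
$h(x_i)$. Each $x_i$ lies in an irreducible module $\C^2$ of the algebra
generated by the $P_v$, $v\in\Lambda$, and $h$ restricts there to the
complex Hopf map $\C^2\to\Lambda$. The gradients of the six functions
preserve the sum $W=(\C^2)^3$ of these modules. We obtain an exact
reduction, in which $K$ is generated by $\UG1^3$, the diagonal $\SU2$ and
complex conjugation.

\subsection{Fat foliations}
The Hopf fibrations of $S^3$ over $S^2$ and of $S^7$ over $S^4$ are fat, and
are their own exact reductions. The Clifford foliations of~\cite{R2} provide
fat foliations whose quotient is a hemisphere of curvature~$4$ and of any
dimension at least~$2$. In dimensions greater than~$5$ this hemisphere is
not an orbit space of a sphere~\cite[Theorem~1.4]{GL3}, so there is no
reduction at all.

Fatness is restrictive. If $V$ is the sum of three non-zero orthogonal
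subspaces that are unions of leaves, then the three components of a generic
point span a horizontal $2$-sphere, so the foliation is not fat. Orbit
spaces whose curvature has infimum greater than~$1$ are classified
in~\cite{G}.

\section{Proof of the Theorem}

We put $n=\dim V$ and $m=\dim V/\F$. The leaf through $a$ is $L_a$, and its
normal space at $a$ is $\nu_a$. This linear subspace contains~$a$. It meets
every leaf, because it contains the points of that leaf nearest to~$a$.

\subsection{General setting}\label{gen}
We use the following known facts.

\begin{itemize}
\item[(F1)] The algebra $\cA$ of polynomials constant on the leaves is
graded and finitely generated, and it separates the leaves~\cite{LR}.
\item[(F2)] The infinitesimal foliation $\F_a$ of $\nu_a$ is again the cone
over a singular Riemannian foliation of a sphere with closed leaves. Near
$0$, its leaves correspond to the components of the intersections of leaves
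of $\F$ with $a+\nu_a$. Near~$a$, the foliation $\F$ is diffeomorphic to the
product of $\F_a$ with an open piece of~$L_a$ \cite{Mo,MR}. The point leaves
of $\F_a$ form a subspace $\nu_a^0$, and $\F_a$ is the product of the
trivial foliation of $\nu_a^0$ with the slice $\F_a^\dagger$ on the
orthogonal complement~$\nu_a^\dagger$.
\item[(F3)] Near a point on a leaf of maximal dimension, $\F$ is given by a
Riemannian submersion. Hence, if $h$ is a smooth function constant on its
fibers and $f\in\cA$, the coefficients of the polynomial
$t\mapsto f(q+t\nabla h(q))$ are constant on the fibers as functions of~$q$.
\end{itemize}

Applying (F3) to $h-|q|^2/2$ gives $f\circ\nabla h\in\cA$ for $f$,
$h\in\cA$. Thus $\nabla h$ maps leaves into leaves. Differentiating
$f\circ\nabla(g+th)$ at $t=0$ gives
\begin{equation}\label{basic}
\ip{(\nabla f)\circ\nabla g}{\nabla h}\in\cA
\qquad\mbox{for all $f$, $g$, $h\in\cA$.}
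\end{equation}
In particular $\ip{\nabla f}{\nabla h}\in\cA$.

Put $H_x=\{\nabla f(x):f\in\cA\}$. Smooth functions constant on the leaves
are smooth functions of generators of $\cA$~\cite[Theorem~B]{MR}. So $x$ is
regular if and only if $\dim H_x=m$, and then $H_x=\nu_x$; we write
$T_x=H_x^\perp$. For regular $x$ and $x'\in L_x$, the rule
$\nabla f(x)\mapsto\nabla f(x')$ defines a linear isometry $H_x\to H_{x'}$.
We call it \emph{transport} and denote it by $y\mapsto y'$. Note that
$y'\in L_y$.

\begin{lem}\label{transport}
Let $x$ and $z\in H_x$ be regular, and let $x'\in L_x$. Transport from $z$
to $z'$ agrees with transport from $x$ to $x'$ on the span of $x$ and~$z$.
The map $x'\mapsto z'$ is a diffeomorphism $L_x\to L_z$.
\end{lem}

\Pf The segment from $x$ to $z$ is horizontal, so $x\in H_z$, and likewise
$x'\in H_{z'}$. By~(\ref{basic}) we have
$\ip x{\nabla f(z)}=\ip{x'}{\nabla f(z')}$ for all $f\in\cA$, so transport
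from $z$ to $z'$ takes $x$ to~$x'$. Exchanging the roles of $x$ and $z$
gives the inverse of $x'\mapsto z'$. \EPf

\medskip

For regular $x$ and $y=\nabla f(x)$, the derivative of $x'\mapsto y'$ at $x$
is
\[ B_y=\Hess f(x)|_{T_x}=S_y+C_y,\qquad S_y:T_x\to T_x,\quad
C_y:T_x\to H_x. \]
Up to sign, $S_y$ is the shape operator and $C_y^*z$ is the O'Neill tensor.
Both are linear in $y$, and
\[ S_y^*=S_y,\qquad C_y^*z=-C_z^*y,\qquad S_x=1,\qquad C_x=0. \]
For $\xi\in H_x$ and the horizontal line $\ell=x+\R\xi$, we define
\[ U_\xi=\sum_{k\geq0}S_\xi^kC_\xi^*H_x,\qquad
W(\ell)=\mathrm{span}\{\nabla f(y):f\in\cA,\ y\in\ell\}. \]
Let $c=c(\F)$ be the maximum of $\dim U_\xi$ over all regular $x$ and all
$\xi\in H_x$. We call $\xi$ and $\ell$ \emph{generic} if $\dim U_\xi=c$.

\begin{lem}\label{line}
Let $x$ be regular, $\xi\in H_x$ and $\ell=x+\R\xi$.
\begin{enumerate}
\item[(a)] $T_yL_y=B_yT_x$ for every $y\in H_x$.
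\item[(b)] $W(\ell)=H_x\oplus U_\xi$.
\item[(c)] For $x'\in L_x$ there is a linear isometry
$g_\xi:W(\ell)\to W(\ell')$ with $g_\xi\nabla f(y)=\nabla f(y')$ for
$y\in\ell$, $f\in\cA$. It maps $U_\xi$ onto $U_{\xi'}$, and
\begin{equation}\label{intertwine}
C_{\xi'}S_{\xi'}^k\,g_\xi w=(C_\xi S_\xi^kw)'\qquad(w\in U_\xi,\ k\geq0).
\end{equation}
\item[(d)] The number $c$ is determined by the metric on any non-empty open
subset of the regular part of $V/\F$.
\end{enumerate}
\end{lem}

\Pf (a) Since $y'\in L_y$, we have $B_yT_x\subset T_yL_y$. Conversely, let
$Z$ be a smooth vector field tangent to the leaves and let $y=\nabla f(x)$.
Then $\ip{Z(\nabla f(q))}q=0$ for regular~$q$. Differentiating at $x$ gives
$Z(y)=\Hess f(x)u$ with $u=-(dZ_y)^*x$. Also $\ip{Z(y+t\eta)}x=0$ for
$\eta\in H_x$, so $u\in T_x$.

(b) By (a), for $y\in H_x$ near $x$,
\begin{equation}\label{graph}
H_y=\{\zeta-S_y^{-1}C_y^*\zeta:\zeta\in H_x\}.
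\end{equation}
The gradients are polynomial, so $W(\ell)$ is spanned by the $H_y$ with
$y=x+t\xi$ and $t$ small. Now expand
$S_y^{-1}C_y^*=t(1+tS_\xi)^{-1}C_\xi^*$ in powers of~$t$.

(c) Let $y$, $z\in\ell$ with $z\neq x$ regular. Write $y=\nabla g(z)$ with
$g\in\cA$. Lemma~\ref{transport} gives $y'=\nabla g(z')$, so
$\ip{\nabla f(y)}{\nabla h(z)}=\ip{\nabla f(y')}{\nabla h(z')}$
by~(\ref{basic}). Hence $g_\xi$ is a well defined isometry. It is transport
on $H_x$ and it maps $H_y$ to $H_{y'}$. By~(\ref{graph}) it takes
$S_\xi^kC_\xi^*\zeta$ to $S_{\xi'}^kC_{\xi'}^*\zeta'$, and
(\ref{intertwine}) is the transposed statement.

(d) The projection $H_x\to V/\F$ gives normal coordinates near~$x$.
By~(\ref{graph}), the dual metric at $x+\xi$ is
$1+C_\xi(1+S_\xi)^{-2}C_\xi^*$. Its Taylor series determines all
$C_\xi S_\xi^kC_\xi^*$, hence the Gram matrix of the vectors spanning
$U_\xi$. Finally, generic pairs $(x,\xi)$ are dense. \EPf

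\subsection{Boundary}
We first restate exactness as a condition on dimensions.

\begin{lem}\label{boundary}
The space $V/\F$ has empty boundary if and only if $c=n-m$.
\end{lem}

\Pf The orthogonal complement of $U_\xi$ in $T_x$ is the largest
$S_\xi$-invariant subspace of $\ker C_\xi$. It is non-zero exactly when
$B_{\xi-\lambda x}$ has a kernel for some real $\lambda$. By
Lemma~\ref{line}(a), this says that the line $\xi+\R x$ meets a leaf of
non-maximal dimension.

Consider a stratum of such leaves, a point $a$ in it, and the number
$d=\dim\nu_a^\dagger/\F_a^\dagger\geq1$. The stratum has dimension
$\dim L_a+m-d$. So the pairs $(a,x)$ with $a$ in the stratum and
$x\in\nu_a$ regular form a semialgebraic set of dimension $n+m-d$. Each line
$a+\R x$ meets the stratum in finitely many points, so the pairs
$(a+\lambda x,x)$ form a set of dimension $n+m-d+1$. All pairs $(\xi,x)$
form a set of dimension $n+m$. Therefore $c<n-m$ if and only if $d=1$ for
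some stratum.

A stratum with $d=1$ gives boundary. If there is none, the leaves of
non-maximal dimension have codimension at least $2$ in $V/\F$, and their
union has codimension at least $3$ in~$V$. Its complement is simply
connected, so $\F$ is transversally orientable there. No holonomy map is
then a reflection, and there is no boundary (compare~\cite{Lyt}). \EPf

\begin{lem}\label{dimension}
Let $(K,W,\iota)$ be a linear reduction and let $\varphi:W\to V$
induce~$\iota$. For $f\in\cA$, the polynomial $\bar f=f\circ\varphi$ does
not depend on $\varphi$, and
$\nabla f\circ\varphi=\varphi\circ\nabla\bar f$. The reduction is exact if
and only if $\dim W=m+c$.
\end{lem}

\Pf The first claim is clear. Let $x\in\varphi(W)$ be regular. For small
$\xi\in H_x$, the point $x+\xi$ is the unique point of its leaf nearest
to~$x$. Since $\iota$ is an isometry, it lies in $\varphi(W)$. Thus
$H_x\subset\varphi(W)$. Regular points form a non-empty Zariski open subset
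of $\varphi(W)$, so $\nabla f$ preserves $\varphi(W)$. This proves the
second claim. By Lemma~\ref{line}(d), the foliation of $W$ by $K^0$-orbits
has the same number $c$ as $\F$. Apply Lemma~\ref{boundary} to it. \EPf

\subsection{Construction of the group}
Consider the following condition.
\begin{itemize}
\item[(R)] There is a non-empty open set $\Omega$ of regular points such
that, for each $x\in\Omega$, there are generic $\xi\in H_x$, they all give
the same space $U_\xi$, and they all give the same map $g_\xi$ for
$x'\in L_x$ near~$x$.
\end{itemize}

\begin{lem}\label{group}
If {\rm(R)} holds, then $\F$ has an exact reduction.
\end{lem}

\Pf For $x\in\Omega$ let $W_x$ be the common value of $W(\ell)$ for generic
$\ell$ through~$x$. The map $g_\xi$ is analytic in $x'$ and $L_x$ is
connected. So $g_\xi$ is independent of the generic $\xi$ for all
$x'\in L_x$, and we denote it by $g_{x,x'}:W_x\to V$. Fix $p\in\Omega$ and
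$p'\in L_p$, and put $W=W_p$ and $g=g_{p,p'}$. We claim that
\begin{equation}\label{claim}
\nabla f(W)\subset W\quad\mbox{and}\quad
g\circ\nabla f=\nabla f\circ g\ \mbox{ on $W$,}\qquad
\mbox{for all $f\in\cA$.}
\end{equation}

Let $D$ be the set of $x\in\Omega$ such that $W_x=W$ and $g=g_{x,x'}$ for
some $x'\in L_x$. Then $p\in D\subset W$, and both assertions
in~(\ref{claim}) hold at the points of~$D$. Let $x\in D$, let $\ell$ be a
generic line through $x$, and let $z\in\ell\cap\Omega$. Then
$W_z=W(\ell)=W$, and $g_{z,z'}=g_{x,x'}$ by Lemma~\ref{transport}. Hence
$z\in D$. It follows that the Zariski closure $\bar D$ contains $H_x$ for
every $x\in D$.

Now take $x\in D$ to be a non-singular point of $\bar D$. For $z$ as above
we have $x\in H_z\subset\bar D$, so $H_z\subset T_x\bar D$. These spaces
$H_z$ span $W(\ell)=W$. Thus $\bar D=W$, which proves~(\ref{claim}). Euler's
identity for homogeneous $f$ now gives $f\circ g=f$ on~$W$, so $g$ maps each
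point of $W$ into its own leaf.

Let $K$ be the closed subgroup of $\OG W$ fixing $f|_W$ for all $f\in\cA$.
If $p'\in L_p\cap W$, then $g_{p,p'}(W)\subset W$ by the first part
of~(\ref{claim}), so $g_{p,p'}\in K$. Let $L$ be a regular leaf. Choose
$y\in L\cap H_p$, and let $y_1\in L\cap W$ be arbitrary. Transport from $y$
to $y_1$ takes $p$ to a point $p'\in L_p\cap H_{y_1}\subset W$, and
$g_{p,p'}y=y_1$ by Lemma~\ref{transport}. Hence $L\cap W$ is a single
$K$-orbit.

If $x\in W$ is regular, the points of $L$ nearest to $x$ lie in
$H_x\subset W$. So the surjection $\iota:W/K\to V/\F$ preserves distances on
a dense subset, and it is an isometry. All maps $g_{p,p'}$ induce $\iota$.
Their images contain the spaces $H_{p'}$, which cover~$V$. Since
$\dim W=m+c$, the reduction is exact by Lemma~\ref{dimension}. \EPf

\begin{lem}\label{small}
If $c\leq1$, then $\F$ has an exact reduction. This is the case if $m\leq2$.
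\end{lem}

\Pf If $c=0$, then (R) is trivial. If $c=1$, let $\Omega$ be the set where
$C\neq0$. Whenever the vector $C_\xi^*\eta=-C_\eta^*\xi$ is non-zero, it
spans both $U_\xi$ and $U_\eta$, and both $g_\xi$ and $g_\eta$ take it to
$C_{\xi'}^*\eta'$. Any two generic $\xi$ admit a common such $\eta$, so (R)
holds. If $m\leq2$, then $C=0$ by skew-symmetry, because $C_x=0$. \EPf

\subsection{A holomorphic invariant}\label{invariant}
We now define the local condition which will detect~(R). Let $Y$ be a
connected complex manifold of dimension $n$, and let $\pi:Y\to\C^m$ be a
holomorphic map of generic rank~$m$. Let $\cM\subset T^*Y$ be the closure of
the union of the conormal spaces of the fibers of $\pi$ at the points of
rank~$m$. It is a coisotropic analytic subset of dimension $n+m$.

Fix a smooth point of $\cM$, with holomorphic local ring $\cO$ and field of
fractions~$\cQ$. Let $\cK\subset T\cM$ be the symplectic orthogonal of
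$T\cM$. Using coordinates on $Y$, write a section $u$ of $\cK$ as
$(Bu,B'u)\in\cO^n\oplus\cO^n$, where $Bu$ is its projection to~$Y$. Then
$\ip{Bu}{B'v}=\ip{Bv}{B'u}$, and $B$ is generically an isomorphism onto
$\ker d\pi$. Let $\cT$ be the torsion submodule of $\cO^n/B\cK$. If $w_1$,
$w_2\in\cO^n$ represent elements of $\cT$, then $w_i=Bu_i$ for unique
meromorphic sections $u_i$ of $\cK$. The formula
\[ \lk(w_1,w_2)=\ip{B'u_1}{w_2}\in\cQ/\cO \]
defines a symmetric form on $\cT$. We say that the point is \emph{good} if:
\begin{itemize}
\item[(G1)] $\lk$ is perfect, that is, $\cT\to\mathrm{Hom}_\cO(\cT,\cQ/\cO)$
is bijective;
\item[(G2)] the module $d\pi(\cO^n)\subset\cO^m$ is stable under
differentiation along sections of~$\cK$.
\end{itemize}

We record the formal properties of this notion. A change of coordinates on
$Y$ replaces $(B,B')$ by $(JB,(J^*)^{-1}B'+\Gamma B)$ with $J$ and $\Gamma$
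holomorphic, and this does not alter $\lk$. Replacing $\pi$ by a map with
the same generic distribution $\ker d\pi$ multiplies $d\pi$ by an invertible
meromorphic matrix, whose entries are constant along~$\cK$. Hence
\emph{goodness is preserved by the cotangent lift of any biholomorphism that
preserves the generic distribution}. It is also preserved by scaling the
fibers of $T^*Y$. It is an open condition, since
$\mathrm{Hom}(\cT,\cQ/\cO)=\mathrm{Ext}^1(\cT,\cO)$ and all the sheaves
involved are coherent. By faithful flatness, it can be tested after
adjoining extra variables to~$\cO$. In particular it is unaffected if we
multiply $Y$ by a factor $\C^k$ which is foliated by points or is a single
leaf.

We apply this to $Y=V_\C$, with the complex bilinear extension of the inner
product, and to $m$ algebraically independent elements of $\cA$. Let
$V^\circ\subset V_\C$ be the Zariski open set where the Gram matrix of the
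gradients of generators of $\cA$ has rank~$m$. Its real points are the
regular points. The objects $H_x$, $T_x$, $S_y$, $C_y$, $U_\xi$ extend to
$x\in V^\circ$ by the same formulas, and we keep the notation. Put
\[ \cH=\{(y,x):x\in V^\circ,\ y\in H_x\}. \]
For real regular points, $y\in H_x$ is equivalent to $x\in H_y$. So the
irreducible variety $\cM\subset V_\C\times V_\C$ is invariant under exchange
of the factors, and $\cH=\cM\cap(V_\C\times V^\circ)$ is a smooth open
subset of it. \emph{We regard $y$ as the base point and $x$ as the
covector.}

We always trivialize $H$ locally by gradients
$\nabla h_1,\ldots,\nabla h_m$ with $h_j\in\cA$. At $(y,x)$ with
$y=\nabla f(x)$, the tangent space of $\cH$ consists of the pairs
$(\Hess f(x)v+\eta,v)$ with $v\in V_\C$ and $\eta\in H_x$. Therefore
\[ \cK=\{(B_yu,u):u\in T_x\}. \]
To move along $\cK$ is to move $x$ in its leaf and keep the coordinates of
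$y$ fixed.

Write $T_\cO$ and $H_\cO$ for the modules of sections, and omit the
subscript of $S$ and~$C$. The determinant of $S$ is not identically zero. A
section $w+\zeta\in T_\cO\oplus H_\cO$ is torsion modulo $B\cK$ if and only
if $\zeta=CS^{-1}w$. Hence
\begin{equation}\label{torsion}
\cT=\{w\in T_\cO:CS^{-1}w\in H_\cO\}/ST_\cO,\qquad
\lk(w_1,w_2)=\ip{S^{-1}w_1}{w_2}.
\end{equation}
Moreover $d\pi_y(w+\zeta)=d\pi_y(\zeta-CS^{-1}w)$. The matrix of
$d\pi_y|_{H_x}$ is generically invertible, and it is constant along $\cK$
by~(\ref{basic}). So (G2) says that
\begin{equation}\label{lattice}
\cJ=H_\cO+CS^{-1}T_\cO\quad\mbox{is stable under differentiation along
$\cK$.}
\end{equation}

\subsection{Horizontal lines}
Fix $(\xi,x)\in\cH$, with local ring $\cO$. For $w\in T_\cO$ consider the
following rational function of a new variable~$\lambda$:
\[ \Theta w=C(S-\lambda)^{-1}w=-\sum_{k\geq0}\lambda^{-k-1}CS^kw. \]
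Let $N\subset T_\cO$ be the kernel of $\Theta$. Where $\xi$ is generic, $N$
consists of the sections of the orthogonal complement of $U_\xi$ in~$T_x$.

\begin{lem}\label{weierstrass}
The points $(\xi-\mu x,x)$ are good for all $\mu\in\C$ if and only if the
following hold at $(\xi,x)$:
\begin{itemize}
\item[(L1)] $T_\cO=N\oplus N^\perp$;
\item[(L2)] $\Theta T_\cO$ is stable under differentiation along $\cK$.
\end{itemize}
\end{lem}

\Pf The submersion $\cH\times\C\to\cH$,
$(y,x,\lambda)\mapsto(y-\lambda x,x)$, carries $\cK$ to $\cK$, and pulls $S$
and $C$ back to $S-\lambda$ and~$C$. So we can test goodness at
$(\xi-\mu x,x)$ by~(\ref{torsion}) and~(\ref{lattice}) over the ring
$\cO_\mu=\cO\{\lambda-\mu\}$, with $S-\lambda$ in place of~$S$.

The eigenvalues $\mu$ of $S_\xi$ give an orthogonal $S$-invariant spectral
decomposition $T_\cO=\bigoplus T_\mu$. We put $T_\mu=0$ for other~$\mu$. The
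characteristic polynomial $\chi_\mu(\lambda)$ of $S$ on $T_\mu$ is a
Weierstrass polynomial at $\lambda=\mu$, and $S-\lambda$ is invertible over
$\cO_\mu$ on the other summands. Weierstrass division gives two facts.
First, the inclusion induces an isomorphism of $\cO$-modules
\[ T_\mu\cong\cS_\mu:=T_{\cO_\mu}/(S-\lambda)T_{\cO_\mu}. \]
Second:
\begin{itemize}
\item[$(*)$] a proper fraction in $\lambda$ over $\cO$, whose denominator is
a power of $\chi_\mu$, belongs to $\cO_\mu$ only if it is zero.
\end{itemize}
For $w\in T_\mu$, the components of $(S-\lambda)^{-1}w$ are such fractions.
So $\cT\subset\cS_\mu$ corresponds to $N_\mu=N\cap T_\mu$. Also
$N=\bigoplus N_\mu$, by uniqueness of partial fractions.

The form $\ip{(S-\lambda)^{-1}w_1}{w_2}$ is perfect on $\cS_\mu$, as it is
on the cokernel of any symmetric matrix with non-zero determinant. Its
restriction to $\cT$ is therefore perfect if and only if $\cS_\mu$ is the
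direct sum of $\cT$ and its orthogonal for this form. By~$(*)$, an element
$w\in T_\mu$ lies in that orthogonal if and only if $\ip{S^kw}{N_\mu}=0$ for
all~$k$. Since $N_\mu$ is $S$-invariant, this means $w\in N_\mu^\perp$.
Hence (G1) holds for all $\mu$ if and only if (L1) holds.

Over $\cO_\mu$ we have $\cJ=H_{\cO_\mu}+\Theta T_\mu$. Let $\partial$ be a
section of $\cK$ and $w\in T_\mu$. By~$(*)$, we have
$\partial\Theta w\in\cJ$ if and only if $\partial\Theta w\in\Theta T_\mu$.
By partial fractions this is equivalent to
$\partial\Theta w\in\Theta T_\cO$. Hence (G2) holds for all $\mu$ if and
only if (L2) holds. \EPf

\subsection{A criterion for exact reductions}

\begin{lem}\label{criterion}
Let $p\in V$ be a regular point.
\begin{enumerate}
\item[(a)] If $\F$ has an exact reduction, then every point $(y,p)\in\cH$ is
good.
\item[(b)] Let $P\subset H_p$ be a complex subspace of dimension~$2$. If
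$(\xi-\mu p,p)$ is good for all $\xi\in P\setminus\{0\}$ and $\mu\in\C$,
then $\F$ has an exact reduction.
\item[(c)] $\F$ has an exact reduction if and only if $(0,p)$ is good.
\end{enumerate}
\end{lem}

\Pf (a) Choose $\varphi:W\to V$ inducing $\iota$ with $p\in\varphi(W)$. The
space $H_p\subset\varphi(W)$ meets all leaves, so by Lemma~\ref{line}(c) it
contains a regular point $z$ with a generic line $\ell=z+\R\xi$. By
Lemma~\ref{dimension}, $\varphi(W)=W(\ell)$. For each $z'\in L_z$ there is a
map $\varphi'$ inducing $\iota$ that takes $\varphi^{-1}(z)$ to $z'$: take
one whose image contains $z'$ and compose it with an element of~$K$.
Lemma~\ref{dimension} gives $\varphi'=g_\xi\circ\varphi$, so $\varphi'$ is
analytic in~$z'$.

By Lemma~\ref{transport}, the map $L_z\times\varphi^{-1}(H_p)\to V$,
$(z',w)\mapsto\varphi'(w)$, is a local diffeomorphism at
$(z,\varphi^{-1}(p))$. Thus, for $x$ near $p$, we can write
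$x=\varphi_x(w_x)$, where $\varphi_x$ induces $\iota$, both $\varphi_x$ and
$w_x$ are analytic in $x$, and $w_x$ is constant along the leaves.

Put $U_x=\varphi_x(W)\cap T_x$. By Lemma~\ref{dimension}, $\Hess f(x)$
preserves $\varphi_x(W)=H_x\oplus U_x$, and
\begin{equation}\label{hess}
\varphi_x^{-1}\,\Hess f(x)\,\varphi_x=\Hess\bar f(w_x),\qquad
\varphi_x^{-1}\nabla f(x)=\nabla\bar f(w_x).
\end{equation}
So $U_\xi\subset U_x$ for all $\xi\in H_x$, with equality for generic~$\xi$.
Extend these objects holomorphically to a neighborhood of $p$ in $V^\circ$.
At any point $(\xi,p)$, the module $N$ consists of the sections of the
orthogonal complement of $U$ in $T$, which gives~(L1). The subspace
$\varphi_x^{-1}U_x$ depends only on~$w_x$. Choose a frame of it depending
only on $w_x$, and let $(e_j)$ be its image under $\varphi_x$.
By~(\ref{hess}), each $\Theta e_j$ is constant along $\cK$. This gives (L2),
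and Lemma~\ref{weierstrass} applies.

\smallskip

(b) By Lemma~\ref{weierstrass}, (L1) and (L2) hold at $(\xi,p)$ for all
$\xi\in P\setminus\{0\}$. These conditions are open and invariant under
scaling of~$\xi$. Identify $H_x$ with $\C^m$ for $x$ near~$p$. By
compactness, there are a neighborhood $Y_0$ of $p$ in $V^\circ$ and a
connected neighborhood $\mathcal U$ of the projective line $\mathbb P(P)$ in
$\mathbb P(\C^m)$ such that they hold whenever $x\in Y_0$ and
$[\xi]\in\mathcal U$.

Every holomorphic function on $\mathcal U$ is constant. Indeed, it is
constant on each projective line in $\mathcal U$, and the lines near
$\mathbb P(P)$ through one of its points cover an open set.

By (L1), the orthogonal projection onto $N^\perp$ is a holomorphic
endomorphism $\Pi(x,\xi)$ of $T_x$. For generic $\xi$ it is the orthogonal
projection onto $U_\xi$. So the local projections fit together and depend
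only on $x$ and $[\xi]$, hence only on~$x$. Their images form a
non-degenerate holomorphic subbundle $U\subset T$ of rank $c$ over~$Y_0$. By
analytic continuation, $U_\xi\subset U_x$ for all $x\in Y_0$ and all
$\xi\in H_x$, with equality when $\xi$ is generic.

The map $\Theta$ is injective on sections of $U$, and takes them onto
$\Theta T_\cO$. Let $u$ be a section of $T$ and $w$ a section of $U$
over~$Y_0$, and let $\partial_u$ be the section $(Bu,u)$ of $\cK$. By (L2),
there is a unique $\nabla_uw\in U_x$, holomorphic in $(x,\xi)$ for
$[\xi]\in\mathcal U$, such that
\begin{equation}\label{connection}
\partial_u(C_\xi S_\xi^kw)=C_\xi S_\xi^k\nabla_uw\qquad
\mbox{for all $k\geq0$.}
\end{equation}
By uniqueness it is invariant under scaling of $\xi$, so it does not depend
on~$\xi$. Thus $\nabla$ is a connection on $U$ along the leaves, and the
polynomial identity~(\ref{connection}) holds for all~$\xi$.

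Let $\Omega$ be the set of real points of $Y_0$ that lie on a generic line.
Let $x\in\Omega$, and let $\tau:U_x\to U_{x'}$ be parallel translation along
a path in $L_x\cap Y_0$. By~(\ref{connection}), $\tau$
satisfies~(\ref{intertwine}) for all~$\xi$. For real generic $\xi$, the maps
$C_{\xi'}S_{\xi'}^k$ have no common kernel on $U_{\xi'}=U_{x'}$. Hence
$g_\xi=\tau$ on $U_x$, while $g_\xi$ is transport on $H_x$. This proves (R),
and Lemma~\ref{group} applies.

\smallskip

(c) One direction is~(a). For the other, we may assume $m\geq2$ by
Lemma~\ref{small}. For $s\in\C\setminus\{0\}$, the map $(y,p)\mapsto(sy,p)$
is the lift of a homothety followed by a scaling of the fibers, so it
preserves goodness. If $(0,p)$ is good, then all $(y,p)$ are good by
openness, and (b) applies. \EPf

\subsection{Slices}\label{slices}
By Lemma~\ref{criterion}(c) and the invariance of goodness under products,
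$\F_a$ has an exact reduction if and only if $\F_a^\dagger$ has one.

We need an analytic form of the product structure in~(F2). The Taylor series
at $a$ of a smooth vector field $Z$ tangent to the leaves solves the linear
equations $df(Z)=0$, where $f$ runs through generators of~$\cA$. The ring of
formal power series is flat over the polynomial ring, so every formal
solution is a combination of polynomial ones. Hence there are polynomial
vector fields $Z_1,\ldots,Z_k$ that annihilate $\cA$ and whose values at $a$
form a basis of $T_aL_a$. Applying their flows successively to $a+\xi$ gives
a germ of biholomorphism, real on real points,
\[ \Psi:(\C^k\times(\nu_a)_\C,0)\to(V_\C,a),\qquad \Psi(0,\xi)=a+\xi,\qquad
f\circ\Psi(s,\xi)=f(a+\xi)\quad(f\in\cA). \]
By (F1) and (F2), it identifies $\R^k\times\F_a$ with $\F$ near~$a$. So it
also identifies the generic distributions of the complexifications.

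The next lemma moves this chart to certain complex points.

\begin{lem}\label{move}
Let $x\in V$ be regular, and let $a$, $b\in H_x$ be real vectors with
$b\in\nu_a^0$. Then $(a+ib,x)$ is good if and only if the slice at $a$ has
an exact reduction.
\end{lem}

\Pf We have $x\in\nu_a$, since $a\in H_x$. The point $a+tx$ is regular for
all but finitely many $t$. So, for small $t\neq0$, the polynomials
$\xi\mapsto f(a+\xi)$ on $\nu_a$, with $f\in\cA$, have rank $m$ at~$tx$.
They are constant on the leaves of $\F_a$, so $x$ is a regular point
of~$\F_a$.

The linear function $\ip b\cdot$ is constant on the leaves of $\F_a$. Define
an analytic function $h$ near $a$ by $h\circ\Psi(s,\xi)=\ip b\xi$. It is
locally constant on the leaves of $\F$, it satisfies $\nabla h(a)=b$, and
its Hessian at $a$ vanishes on $\nu_a\times\nu_a$. Consider the holomorphic
germ
\[ \Phi(q)=q+i\,\nabla h(q),\qquad\Phi(a)=a+ib. \]
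Its differential $1+i\Hess h(a)$ at $a$ is invertible, because $\Hess h(a)$
is real and symmetric. By (F3), the functions $f\circ\Phi$ with $f\in\cA$
are locally constant on the regular leaves. So $\Phi$ preserves the generic
distribution.

The cotangent lift of $\Phi\circ\Psi$ therefore identifies $(a+ib,x)$ with a
point $(0,v)$ of the variety $\cM$ of $\C^k\times\F_a$. The covector $v$
vanishes on $\C^k$, as do all covectors in that variety. For $\xi\in\nu_a$,
\[ v(\xi)=\ip x{\xi+i\Hess h(a)\xi}=\ip x\xi. \]
Thus $(a+ib,x)$ is good for $\F$ if and only if $(0,x)$ is good for~$\F_a$.
Now apply Lemma~\ref{criterion}(c) to $\F_a$. \EPf

\subsection{End of the proof}
We first prove part~(b) of the Theorem. Let $E$ be the linear span of
$\Sigma$ and let $p\in\Sigma$ be regular. Then $E\subset\nu_a$ for all
$a\in E$, and in particular $E\subset H_p$. Let $y=a+ib$ be a non-zero
vector in $E_\C$, and let $\Lambda$ be the real span of $a$ and~$b$.
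Multiplying $y$ by a non-zero complex number changes neither $\Lambda$ nor
the goodness of $(y,p)$. So we may assume that $a\in\Sigma$ and that $L_a$
has the largest dimension among the leaves meeting~$\Lambda$. Then
$\dim L_{a+tb}\leq\dim L_a$ for all $t$, and (F2) gives $b\in\nu_a^0$. By
Lemma~\ref{move}, the point $(y,p)$ is good. Lemma~\ref{criterion}(b),
applied to a complement $P$ of $\C p$ in $E_\C$, shows that $\F$ has an
exact reduction.

We turn to part~(a). Suppose that $\F$ has an exact reduction. Given
$a\in V$, choose a regular $x\in\nu_a$. Then $a\in H_x$, and $(a,x)$ is good
by Lemma~\ref{criterion}(a). By Lemma~\ref{move} with $b=0$, the slice at
$a$ has an exact reduction.

Suppose instead that $\F$ has no exact reduction. Then the slice at $0$ has
none. Among the points whose slice has none, choose $a$ with $\dim L_a$
maximal. Let $\xi\in\nu_a^\dagger$ be small and non-zero, and put $q=a+\xi$.
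Since $\dim L_q>\dim L_a$, the slice at $q$ has an exact reduction. So
$(q,v)$ is good for every regular $v\in\nu_q$, by Lemma~\ref{move}.

The cotangent lift of $\Psi$ identifies $\nu_q$ linearly with the normal
space of the leaf of $\F_a$ at~$\xi$. Regular points are open and dense in
both spaces. Hence $(\xi,v')$ is good for $\F_a$ for some regular point $v'$
of $\F_a$. After dropping the trivial factor, the same holds for
$\F_a^\dagger$. By Lemma~\ref{move}, the slice of $\F_a^\dagger$ at $\xi$
has an exact reduction. Using homotheties, we see that this is true for all
$\xi\neq0$.

Since $\F_a^\dagger$ has no exact reduction, part~(b) shows that none of its
regular points lies on a horizontal great $2$-sphere. By Lemma~\ref{small},
it has codimension at least two in its sphere. Thus $\F_a^\dagger$ is a fat
slice without an exact reduction, and part~(a) is proved. The last assertion
of the Theorem follows from Lemmas~\ref{line}(d) and~\ref{small}, because
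$c\leq1$ for a representation of the circle. \EPf

\medskip

It remains to deduce the Corollary. By the Theorem there is an exact
reduction $(K,W)$, and $X$ is the quotient of the unit sphere of $W$ by~$K$.
By~\cite{GLLM}, the quotient of a unit sphere of dimension at least $2$ by a
compact group of isometries is a point or has diameter at least a universal
constant. If $\dim W\leq2$, then $\dim X\leq1$, and $X$ is a point or has
diameter at least $\pi/6$ by M\"unzner's theorem~\cite{Mu}. This gives~(a).
Part~(b) is the main theorem of~\cite{GL4}, applied to~$K$. By
Lemma~\ref{line}(d), any representation with orbit space $V/\F$ has
principal orbits of dimension at least $c$, so it has dimension at least
$m+c=\dim W$. By Lemma~\ref{boundary}, $\dim W=\dim V$ if and only if $V/\F$
has empty boundary, and in that case the leaves are the orbits of~$K$. This
gives~(c). \EPf

\begin{thebibliography}{GLLM}

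\bibitem[D]{D} J.~Dadok, \emph{Polar coordinates induced by actions of
compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem[FKM]{FKM} D.~Ferus, H.~Karcher and H.~F. M\"unzner,
\emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z.
\textbf{177} (1981), 479--502.

\bibitem[G]{G} C.~Gorodski, \emph{Highly curved orbit spaces},
arXiv:1809.02865.

\bibitem[GG]{GG} C.~Gorodski and F.~J. Gozzi, \emph{Representations with
$Sp(1)^k$-reductions and quaternion-K\"ahler symmetric spaces}, arXiv
preprint, 2017.

\bibitem[GLLM]{GLLM} C.~Gorodski, C.~Lange, A.~Lytchak and R.~A.~E. Mendes,
\emph{A diameter gap for quotients of the unit sphere}, arXiv:1903.12619.

\bibitem[GL1]{GL} C.~Gorodski and A.~Lytchak, \emph{On orbit spaces of
representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691}
(2014), 61--100.

\bibitem[GL2]{GL2} C.~Gorodski and A.~Lytchak, \emph{Representations whose
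minimal reduction has a toric identity component}, Proc. Amer. Math. Soc.
\textbf{143} (2015), 379--386.

\bibitem[GL3]{GL3} C.~Gorodski and A.~Lytchak, \emph{Isometric actions on
spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016),
1041--1067.

\bibitem[GL4]{GL4} C.~Gorodski and A.~Lytchak, \emph{The curvature of orbit
spaces}, Geom. Dedicata \textbf{190} (2017), 135--142.

\bibitem[GOT]{GOT} C.~Gorodski, C.~Olmos and R.~Tojeiro, \emph{Copolarity of
isometric actions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1585--1608.

\bibitem[GrGr]{GrGr} D.~Gromoll and K.~Grove, \emph{The low-dimensional
metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28}
(1988), 143--156.

\bibitem[K]{K} R.~E. Kalman, \emph{Mathematical description of linear
dynamical systems}, J. SIAM Control Ser.~A \textbf{1} (1963), 152--192.

\bibitem[L]{Lyt} A.~Lytchak, \emph{Geometric resolution of singular
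Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395.

\bibitem[LR]{LR} A.~Lytchak and M.~Radeschi, \emph{Algebraic nature of
singular Riemannian foliations in spheres}, J. Reine Angew. Math.
\textbf{744} (2018), 265--273.

\bibitem[LT]{LT} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion
in quotients and applications}, J. Differential Geom. \textbf{85} (2010),
117--140.

\bibitem[LW]{LW} A.~Lytchak and B.~Wilking, \emph{Riemannian foliations of
spheres}, Geom. Topol. \textbf{20} (2016), 1257--1274.

\bibitem[Ma]{Ma} F.~Magata, \emph{Reductions, resolutions and the copolarity
of isometric group actions}, arXiv:0908.0183.

\bibitem[MR]{MR} R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for
singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 4931--4949.

\bibitem[Mo]{Mo} P.~Molino, \emph{Riemannian foliations}, Progress in
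Mathematics, vol.~73, Birkh\"auser, 1988.

\bibitem[M\"u]{Mu} H.~F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in
Sph\"aren, I and II}, Math. Ann. \textbf{251} (1980), 57--71, and
\textbf{256} (1981), 215--232.

\bibitem[R1]{R1} M.~Radeschi, \emph{Low dimensional singular Riemannian
foliations in spheres}, arXiv:1203.6113.

\bibitem[R2]{R2} M.~Radeschi, \emph{Clifford algebras and new singular
Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014),
1660--1682.

\bibitem[T]{Te} C.-L. Terng, \emph{Isoparametric submanifolds and their
Coxeter groups}, J. Differential Geom. \textbf{21} (1985), 79--107.

\bibitem[W]{W} B.~Wilking, \emph{A duality theorem for Riemannian foliations
in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007),
1297--1320.

\end{thebibliography}

\end{document}
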